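\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{On Generalized $h$--Vectors of Polytopes\\ with an Arbitrary Symmetry of Prime Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the least possible entries of the generalized $h$-- and $g$--vector of a rational polytope with a symmetry of prime order $p$, where the symmetry may have a fixed space of any dimension. For $p=2,3,5$ we do the same for all convex polytopes. This extends the bounds of R.~Stanley, R.~Adin and A.~A'Campo--Neuen for fixed--point--free symmetries. We also prove a form of their bound for non--rational polytopes and every prime, and an asymptotically tight bound for rotations of large order.
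\end{abstract}

\section{Introduction}

A symmetry forces a polytope to have many faces. R.~Stanley showed that among centrally symmetric simplicial polytopes the cross--polytope has the smallest $h$--vector and the smallest $g$--vector (see [St1]). R.~Adin found the corresponding bound for rational simplicial polytopes with a fixed--point--free symmetry of prime order $p$ (see [Ad], and [Jo] for groups of prime power order). A.~A'Campo--Neuen proved in [AC1] that Adin's bound holds for the generalized $h$--vector of every rational polytope with such a symmetry. After K.~Karu's proof of the hard Lefschetz theorem for arbitrary polytopes, she removed the rationality assumption in the case $p=2$ (see [AC2]).

Two hypotheses remain in the theorem of [AC1]: the symmetry fixes no boundary point, and for odd $p$ the polytope is rational. Our main purpose is to remove the first one. We find the optimal bounds for a fixed space of any dimension $s$. The extremal polytopes are joins of $s+1$ of Adin's polytopes, and they are in general not simplicial. For involutions a single polytope is extremal in all degrees, but this fails already for $p=3$. The proof combines the character computation of [AC1] with Kalai's monotonicity theorem, applied along a chain of invariant faces.

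We remove the second hypothesis as well for $p\le5$. For larger primes we obtain three results on non--rational polytopes. The bound of [AC1] holds in every dimension once both sides are raised to the power $(p-1)/2$. For two families of irrational characteristic polynomials we find the optimal bounds. Finally, an eigenvalue of large order $m$ and multiplicity $k$ forces $h_k$ to be at least of order $m^k$. The last result is related to work of G.~Lim and S.~Weinberger [LW], who used $\rho$--invariants to determine the complexity of the lens spaces $L(m;1,\dots,1)$ up to a factor depending on the dimension. We use the Cauchy--Fantappi\`e integral and a volume inequality of M.~Winter [Wi], and obtain a linear inequality with an asymptotically optimal constant.

Section~1 contains the notation and the statements, and says what is left open. In Section~2 we reduce the problem to fixed--point--free symmetries and derive all results except the last from a character formula, which is proved in Section~3. Rotations of large order are treated in Section~4.

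\section{Polytopes with a Symmetry of Prime Order}

Let $P\subset\RR^n$ be an $n$--dimensional convex polytope whose vertices have barycenter $0$. A \emph{symmetry} of $P$ is a linear map $A$ with $A(P)=P$. We put $\chi_A(x):=\det(1-xA)$ and denote by $s$ the dimension of the fixed space of $A$. The symmetry is \emph{fixed--point--free} if $s=0$. For a prime $p$ let
$$\Phi(x):=1+x+\dots+x^{p-1}.$$
If $A^p=1$ and $\chi_A\in\QQ[x]$, then $\chi_A=(1-x)^s\Phi^r$ with $r=(n-s)/(p-1)$. The condition $\chi_A\in\QQ[x]$ holds if $P$ is rational. It also holds if $p\le3$, because $\Phi$ is then irreducible over $\RR$.

Stanley's polynomials $h_P=\sum h_k(P)x^k$ and $g_P=\sum g_k(P)x^k$ are given by $g_\emptyset=1$ and
\begin{equation}\label{rec}
h_P(x)=\sum_{F\ne P}(x-1)^{n-1-\dim F}g_F(x),\qquad
g_P(x)=\tau_{\le n/2}\bigl((1-x)h_P(x)\bigr)
\end{equation}
(see [St2]). Here $F$ runs through the proper faces, including the empty one, and $\tau_{\le c}$ deletes the terms of degree greater than $c$. One has $h_k=h_{n-k}$, and $g_k\ge0$ by [Ka].

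We write $u\ge v$ for coefficientwise comparison of polynomials. If the coefficients of $u$ and $v$ are symmetric about $n/2$, we write $u\succeq v$ when $u-v$ is nonnegative and unimodal. For polytopes of equal dimension, $h_P\succeq h_Q$ thus means $g_P\ge g_Q$. The polynomials $u\succeq0$ are the nonnegative combinations of the sums $x^i+\dots+x^{n-i}$, so a product of such polynomials is again $\succeq0$.

For the join and the free sum of two polytopes we have the well--known formulas
$$g_{P*Q}=g_P\,g_Q,\qquad h_{P\oplus Q}=h_P\,h_Q .$$
The first is the multiplicativity of $g$ on products of face lattices. The second follows from it and (\ref{rec}), since the proper faces of $P\oplus Q$ are the joins of proper faces of $P$ and $Q$.

Let $S_a$ be the free sum of $a$ simplices of dimension $p-1$, each centered at the origin; $S_0$ is a point. Permuting the vertices of every summand cyclically gives a symmetry with $\chi=\Phi^a=h_{S_a}$. We set
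$$G_a:=g_{S_a}=\tau_{\le a(p-1)/2}\bigl((1-x)\Phi^a\bigr),$$
so that $G_0=G_1=1$. The known result is the following.

\begin{theorem}[A'Campo--Neuen {[AC1], [AC2]}]\label{old}
Let $P$ have a fixed--point--free symmetry of prime order $p$. If $P$ is rational or $p=2$, then $r=n/(p-1)$ is an integer, $h_P\succeq\Phi^r$, and $h_P\equiv\Phi^r\pmod p$.
\end{theorem}

Our main theorem allows any fixed space.

\begin{theorem}\label{main}
Let $P$ be an $n$--polytope with a symmetry $A$ of prime order $p$ whose fixed space has dimension $s$.
\begin{itemize}
\item[\rm(a)] Suppose that $P$ is rational, or that $p\le3$, or that $s=0$ and $\chi_A\in\QQ[x]$. Then there are integers $r_0,\dots,r_s\ge0$ with sum $r=(n-s)/(p-1)$ such that
$$g_P\ \ge\ G_{r_0}G_{r_1}\cdots G_{r_s}.$$
Every such product is the $g$--polynomial of a rational $n$--polytope with a symmetry conjugate to $A$.
\item[\rm(b)] Suppose that $p=5$, and let $\Pi$ be the regular pentagon. Then there are polytopes $Q_0,\dots,Q_s$, each of the form $S_a$ or $S_a\oplus\Pi$, whose dimensions add up to $n-s$ and such that
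$$g_P\ \ge\ g_{Q_0}g_{Q_1}\cdots g_{Q_s}.$$
Every such product is the $g$--polynomial of an $n$--polytope with a symmetry of order $5$ whose fixed space has dimension $s$.
\end{itemize}
\end{theorem}

For given $n$, $p$ and $s$, the exact minimum of each $g_k$, of each $h_k$, and of any nonnegative combination of them can therefore be read off from an explicit finite list. The inequality of Theorem~\ref{old} is contained in the case $s=0$ of (a).

For $p=2$ the polytope $S_a$ is the $a$--dimensional cross--polytope, and the list has a least element.

\begin{corollary}\label{inv}
Let $P$ be any $n$--polytope with an involution whose fixed space has dimension $s$. If $n\ge2s+1$, write
$$n-2s-1=2\bigl(a(s+1)+b\bigr)+\varepsilon,\qquad a\ge0,\quad 0\le b\le s,\quad\varepsilon\in\{0,1\}.$$
Then
$$g_P\ \ge\ (1+x)^\varepsilon\,G_{2a+1}^{\,s+1-b}\,G_{2a+3}^{\,b},$$
with equality for a join of $s+1$ cross--polytopes. If $n\le 2s+1$, the simplex has such an involution.
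\end{corollary}

For odd primes there need not be a least element. Take $p=3$, $n=13$ and $s=1$. The products $G_6$, $G_5G_1$, $G_4G_2$, $G_3^2$ have
$$(g_3,g_6)=(29,15),\quad(15,0),\quad(15,3),\quad(14,1).$$
So the minima of $g_3$ and $g_6$ are $14$ and $0$, and no polytope attains both.

We turn to non--rational polytopes and arbitrary primes. Now $p-1$ need not divide $n$.

\begin{theorem}\label{irr}
Let $P$ be any $n$--polytope with a fixed--point--free symmetry $A$ of odd prime order $p$.
\begin{itemize}
\item[\rm(a)] We have $h_P^{(p-1)/2}\succeq\Phi^{n/2}$, and the two sides are congruent modulo $p$. In particular
$$h_P(x)\ge\Phi(x)^{n/(p-1)}\qquad\text{for all }x>0.$$
Equality holds for some $x>0$ if and only if $P$ is linearly equivalent to one of the polytopes $S_r$.
\item[\rm(b)] Suppose that $\chi_A=\Phi^a\psi$, where $\psi$ is a real divisor of $\Phi$ of degree $0$, $2$ or $p-3$. Let $C$ be the cyclic polytope of dimension $\deg\psi$ with $p$ vertices, or a point if $\psi=1$. Then $h_P\succeq\Phi^ah_C$, and the two sides are congruent modulo $p$. Equality holds for a polytope with the symmetry $A$.
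\end{itemize}
\end{theorem}

In fixed dimension, the character argument behind these results cannot give lower bounds growing faster than linearly in $p$. The true growth can be much faster.

\begin{theorem}\label{rot}
Let $P$ be any $n$--polytope with a symmetry, of any order, that has an eigenvalue $e^{i\theta}$, $0<\theta<\pi$, of multiplicity at least $k\ge1$. Then
\begin{equation}\label{cf}
\sum_{j=0}^k\binom{n-j}{k-j}h_j(P)\ \ge\ \Bigl(\pi\cot\frac\theta2\Bigr)^k .
\end{equation}
In particular $h_k(P)\ge\binom{n+1}{k}^{-1}\bigl(\pi\cot\frac\theta2\bigr)^k$.
\end{theorem}

For example, let $A$ be multiplication by $e^{2\pi i/m}$ on $\CC^d$, with $d$ fixed and $m\to\infty$. The right side of (\ref{cf}) is $m^k(1-O(m^{-2}))$. The free sum of $d$ regular $m$--gons is invariant and has $h=(1+(m-2)x+x^2)^d$. Hence the minimum of $h_k$ has the exact order $m^k$ for every $k\le d$. For $k=d$ the minimum of the left side of (\ref{cf}) is $m^d(1+O(1/m))$, so the constant $\pi$ is optimal.

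For $p\ge7$ these results do not determine the exact minima for all non--rational polytopes. In particular, we do not know whether $h_P\succeq\Phi^{n/(p-1)}$ holds whenever $s=0$ and $p-1$ divides $n$. For $p\le5$ it does, by Theorem~\ref{main}.

\section{Invariant Faces and Intersection Cohomology}

For a nonempty proper face $F$ of $P$, let $P/F$ be the quotient polytope, whose face lattice is the interval $[F,P]$. Kalai's monotonicity theorem states that
\begin{equation}\label{mono}
g_P\ \ge\ g_F\,g_{P/F}.
\end{equation}
It was proved by T.~Braden and R.~MacPherson for rational polytopes [BM] and holds for all polytopes (see [Br], Theorem~1.2). We use it to remove the fixed space one dimension at a time.

\begin{proposition}\label{red}
Let $A$ be a symmetry of $P$ whose fixed space has dimension $s$. Then there are polytopes $P_0,\dots,P_s$, possibly points, with fixed--point--free symmetries $A_0,\dots,A_s$ whose orders divide that of $A$, such that
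$$g_P\ge\prod_{i=0}^s g_{P_i},\qquad \chi_A=(1-x)^s\prod_{i=0}^s\chi_{A_i}.$$
If $P$ is rational, the $P_i$ can be chosen rational.
\end{proposition}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $s\ge1$, let $V$ be the fixed space, and choose a vertex $u$ of $P\cap V$. The face $F$ of $P$ that contains $u$ in its relative interior is invariant. No nonzero $w\in V$ is parallel to $F$, since otherwise $u\pm\delta w\in P\cap V$ for small $\delta$. So the symmetry $A'$ induced on $F$ is fixed--point--free. In particular $F\ne P$.

Let $\sigma\subset\RR^{n+1}$ be the cone over $P\times\{1\}$, and let $L$ be the linear span of $F\times\{1\}$. The image of $\sigma$ in $\RR^{n+1}/L$ is a pointed cone, invariant under $A\oplus1$. By averaging we find an invariant linear form $\lambda$ that is positive on this cone away from the origin. The slice $\{\lambda=1\}$ realizes $P/F$ and carries an induced symmetry $A''$. If $P$ is rational, then $A$ and $L$ are rational, and $\lambda$ can be chosen rational.

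Computing the determinant on $L$ and on the quotient gives
$$(1-x)\chi_A=(1-x)\chi_{A'}\cdot(1-x)\chi_{A''}.$$
Hence the fixed space of $A''$ has dimension $s-1$. Put $P_0:=F$, apply the induction hypothesis to $P/F$, and use (\ref{mono}).
\end{proof}

For fixed--point--free symmetries we use the combinatorial intersection cohomology $\IH(P)=\bigoplus_{k=0}^n\IH^k(P)$, graded so that $\dim\IH^k(P)=h_k(P)$. It has a Lefschetz operator $\ell$ of degree $1$, which means that $\ell^{n-2k}\colon\IH^k\to\IH^{n-k}$ is bijective for $k\le n/2$. In this range
$$N^k(P):=\IH^k(P)/\ell\,\IH^{k-1}(P)$$
has dimension $g_k(P)$.

\begin{proposition}\label{char}
Every group $\Gamma$ of symmetries of $P$ acts on $\IH(P)$, preserving degrees and commuting with $\ell$, in such a way that
$$\sum_k\tr\bigl(B\mid\IH^k(P)\bigr)\,x^k=\chi_B(x)$$
for every fixed--point--free $B\in\Gamma$.
\end{proposition}

For rational polytopes and groups of prime order this is equivalent to Proposition~2.2 of [AC1], and for $B=-1$ it is in [AC2]. The same method gives the general case, as we show in Section~3. The trace of a map of finite order on a real vector space is at most the dimension. Applying this to the spaces $N^k(P)$, we obtain
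\begin{equation}\label{tracebound}
h_P\succeq\chi_A\qquad\text{for every fixed--point--free symmetry $A$ of $P$.}
\end{equation}
For symmetries of prime order one can say more.

\begin{lemma}\label{comp}
Let $P$ and $Q$ have fixed--point--free symmetries of prime order $p$ with the same polynomial $\chi$. Suppose that some $p$--th root of unity $\lambda$ is not an eigenvalue on $\IH(Q)$. Then $h_P\succeq h_Q$ and $h_P\equiv h_Q\pmod p$.
\end{lemma}

\begin{proof}
Let $A$ be the symmetry of $P$. The multiplicity of $\lambda$ on $N^k(P)$ is
$$\frac1p\Bigl(g_k(P)+\sum_{j=1}^{p-1}\lambda^{-j}\tr\bigl(A^j\mid N^k(P)\bigr)\Bigr).$$
By Proposition~\ref{char}, the sum over $j$ is the same for $Q$, where the multiplicity is zero. So the multiplicity on $N^k(P)$, a nonnegative integer, equals $(g_k(P)-g_k(Q))/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
We begin with (b). Put $\zeta:=e^{2\pi i/p}$ and $\deg\psi=2d$. After replacing $A$ by another generator of its group, we may assume that $\psi$ has the roots $\zeta^{\pm1},\dots,\zeta^{\pm d}$. We realize $C$ on the trigonometric moment curve (see [Ga]):
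$$C=\conv\{(\zeta^j,\zeta^{2j},\dots,\zeta^{dj}):0\le j<p\}\subset\CC^d.$$
Then $Q:=S_a\oplus C$ has a symmetry with the same eigenvalues as $A$, and hence conjugate to $A$. Moreover $h_Q=\Phi^ah_C$. Together with Proposition~\ref{char} this shows that the graded character of $\IH(Q)$ is $\Phi^a$ times that of $\IH(C)$. The representation $\IH(C)$ is a sum of copies of the $N^k(C)$. By Lemma~\ref{comp} it is therefore enough to find a $p$--th root of unity that occurs on no $N^k(C)$. This is trivial for $d=0$. For $d\ge1$ recall that $g_k(C)=\binom{p-2d-2+k}{k}$ for $1\le k\le d$.

Let $d=1$. The space $N^1(C)$ has dimension $p-3$, and the $j$--th power of the symmetry has trace $-1-\zeta^j-\zeta^{-j}$ on it for $0<j<p$. So its eigenvalues are $\zeta^2,\dots,\zeta^{p-2}$, and $\zeta$ does not occur.

Let $2d=p-3$ and $\eta:=\zeta^{(p-1)/2}$. For $k\le d$ the space $N^k(C)$ has dimension $k+1$. For $0<j<p$ the trace of the $j$--th power is the coefficient of $x^k$ in
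$$\frac{1-x^p}{(1-\eta^jx)(1-\eta^{-j}x)}.$$
So the eigenvalues are $\eta^k,\eta^{k-2},\dots,\eta^{-k}$. Since $p=2d+3$, the root $\eta^{d+1}$ does not occur. This proves (b).

For (a), note that $n$ is even, since $A$ has no real eigenvalue. Let $R$ be the free sum of $(p-1)/2$ copies of $P$, with the symmetry $A\oplus A^2\oplus\dots\oplus A^{(p-1)/2}$. Every conjugate pair of eigenvalues of $A$ contributes a factor $\Phi$, so this symmetry has $\chi=\Phi^{n/2}$. Part (b), applied to $R$, gives the inequality and the congruence.

If equality holds at some $x>0$, then $h_P^{(p-1)/2}=\Phi^{n/2}$ as polynomials. As $\Phi$ is irreducible over $\QQ$, we get $h_P=\Phi^r$ and $n=r(p-1)$ for an integer $r$. Then $P$ has $n+h_1=rp$ vertices, which form $r$ orbits. Each orbit has sum zero and so spans a space of dimension at most $p-1$. These spaces span $\RR^n$. Hence each has dimension $p-1$ and their sum is direct, so $P$ is linearly equivalent to $S_r$. The converse is clear.
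\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $P_i$ and $A_i$ as in Proposition~\ref{red}.

(a) Under each of the three hypotheses all $\chi_{A_i}$ are rational. So $\chi_{A_i}=\Phi^{r_i}$ with $\sum r_i=r$, and (\ref{tracebound}) gives $g_{P_i}\ge G_{r_i}$.

(b) Let $\varphi:=(1+\sqrt5)/2$. Then $q:=1+\varphi x+x^2$ is one of the two real quadratic factors of $\Phi$. Replacing $A_i$ by its square interchanges these factors, so we may assume $\chi_{A_i}=\Phi^bq^c$. We have $h_\Pi=1+3x+x^2$. Up to the middle degree, the coefficients of $q^2-\Phi$ and of $q^3-\Phi h_\Pi$ are
$$(0,\ 2\varphi-1,\ \varphi+2)\qquad\text{and}\qquad(0,\ 3\varphi-4,\ 3\varphi+1,\ 8\varphi-4).$$
Both sequences increase, so $q^2\succeq\Phi$ and $q^3\succeq\Phi h_\Pi$. By (\ref{tracebound}) we obtain $h_{P_i}\succeq\Phi^{b+c/2}$ for even $c$, and $h_{P_i}\succeq\Phi^{b+(c-1)/2}h_\Pi$ for odd $c\ge3$. For $c=1$ the latter inequality is Theorem~\ref{irr}(b).

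It remains to realize the products. Let $Q_i\subset V_i$ be polytopes with fixed--point--free symmetries $B_i$, and let $e_0,\dots,e_s$ be the vertices of a rational simplex centered at $0\in\RR^s$. The convex hull of the sets $Q_i+e_i$ in $V_0\oplus\dots\oplus V_s\oplus\RR^s$ is the join of the $Q_i$. It has the $g$--polynomial $\prod g_{Q_i}$ and the symmetry $B_0\oplus\dots\oplus B_s\oplus1$, whose fixed space is $\RR^s$. For $Q_i=S_{r_i}$ the join is rational, and its symmetry has $\chi=(1-x)^s\Phi^r=\chi_A$, so it is conjugate to $A$.
\end{proof}

\noindent{\sc Remark.} Neither Proposition~\ref{red} nor (\ref{tracebound}) requires the order of $A$ to be prime. For rational $P$, the proof of (a) thus applies to every symmetry whose eigenvalues other than $1$ have prime orders, possibly different ones. The extremal polytopes are then joins of $s+1$ free sums of simplices, with one $(p-1)$--simplex for each factor $1+x+\dots+x^{p-1}$ of $\chi_A$.

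\begin{proof}[Proof of Corollary \ref{inv}]
Here $r=n-s$. If $r\le s+1$, we can take all $r_i\le1$, and the join is a simplex. Let $r\ge s+1$. We show that the stated polynomial is the least of the products in Theorem~\ref{main}(a). The definition gives $G_c=\tau_{\le c/2}((1+x)G_{c-1})$ for $c\ge1$, and nothing is truncated if $c$ is even. Thus
$$G_{c-1}\le G_c\le(1+x)G_{c-1},\quad\text{with equality on the right for even $c$.}$$
If some $r_i$ is zero, another part $c$ is at least $2$, and replacing $(0,c)$ by $(1,c-1)$ does not increase the product. Nor does replacing two positive even parts $(c,c')$ by $(c+1,c'-1)$. We may therefore assume that all parts are positive and at most one is even. With $K_j:=G_{2j+1}$ the product is then
$$(1+x)^\varepsilon K_{j_0}\cdots K_{j_s},\qquad j_0+\dots+j_s=a(s+1)+b,$$
and every expression of this form is one of our products.

It remains to show that $K_{i+1}K_j\le K_iK_{j+1}$ for $i<j$, since we can then make the indices differ by at most one. The polynomial $K_j$ has degree $j$; let $c_j>0$ be its leading coefficient. Then $K_{j+1}=(1+x)^2K_j-c_jx^{j+2}$, and so
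$$K_iK_{j+1}-K_{i+1}K_j=c_ic_j\,x^{i+2}\Bigl(\frac{K_j}{c_j}-x^{j-i}\frac{K_i}{c_i}\Bigr).$$
For $0\le l\le j$ the coefficient of $x^{j-l}$ in $K_j$ is $\frac{l+1}{j+1}\binom{2j+2}{j-l}$. Divided by $c_j$, it equals
$$(l+1)\prod_{\nu=0}^{l-1}\frac{j-\nu}{j+3+\nu}.$$
This is nondecreasing in $j$, so the difference above has nonnegative coefficients.
\end{proof}

\section{Proof of Proposition \ref{char}}

We recall the construction of $\IH(P)$ from [BBFK] and [BL]; a summary is given in Section~2 of [Br]. Let $\Delta$ be the fan over the proper faces of $P$, with the subfans as open sets. Let $R$ be the ring of polynomial functions on $\RR^n$, with linear forms in degree $1$, and let $\mathfrak m$ be its graded maximal ideal. For $\sigma\in\Delta$ let $R_\sigma$ be the ring of polynomial functions on $\sigma$.

The sheaf $\E$ on $\Delta$ is defined by induction on the dimension of the cones, starting with $\E(0)=\RR$. For $\sigma\ne0$ one chooses a graded complement $U_\sigma$ of $\mathfrak m\E(\partial\sigma)$ in $\E(\partial\sigma)$ and sets $\E(\sigma):=R_\sigma\otimes U_\sigma$. The restriction to $\partial\sigma$ is given by multiplication. We need the following facts.

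\begin{theorem}[{[BBFK], [BL], [Ka]}]
The sheaf $\E$ is flabby, and $\E(\Delta)$ is a free $R$--module. The quotient $\IH(P):=\E(\Delta)/\mathfrak m\E(\Delta)$ has the Poincar\'e polynomial $h_P$. Multiplication by a strictly convex conewise linear function is a Lefschetz operator on $\IH(P)$.
\end{theorem}

The finite group $\Gamma$ can be made to act on $\E$ in the course of the construction. For one cone $\sigma$ in each orbit, choose $U_\sigma$ stable under the stabilizer of $\sigma$, and transport this choice to the other cones of the orbit. For $\ell$ we take the conewise linear function that equals $1$ on $\partial P$. It is strictly convex and $\Gamma$--invariant.

For a graded $\Gamma$--module $M$ write $T_B(M):=\sum_k\tr(B\mid M^k)x^k$. A $\Gamma$--stable graded complement of $\mathfrak m\E(\Delta)$ yields an isomorphism of $\Gamma$--modules $\E(\Delta)\simeq R\otimes\IH(P)$. As $B$ and $B^{-1}$ have the same eigenvalues, $T_B(R)=1/\chi_B$. Hence
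$$T_B(\IH(P))=\chi_B\cdot T_B(\E(\Delta)).$$

Now filter $\E(\Delta)$ by the kernels of the restrictions to the skeleta of $\Delta$. By flabbiness the successive quotients are
$$\bigoplus_{\dim\sigma=j}\ker\bigl(\E(\sigma)\to\E(\partial\sigma)\bigr),\qquad 0\le j\le n,$$
and $B$ permutes the summands as it permutes the cones. If $B$ is fixed--point--free, it stabilizes no cone $\sigma\ne0$, because it would fix the barycenter of the corresponding face. Only $\E(0)=\RR$ then contributes to the trace. So $T_B(\E(\Delta))=1$, and the proposition follows.\qed

\section{Proof of Theorem \ref{rot}}

We will show that
\begin{equation}\label{faces}
\sum_{\dim F=k-1}g_F(1)\ \ge\ \Bigl(\pi\cot\frac\theta2\Bigr)^k,
\end{equation}
where the sum runs over faces of $P$. This suffices. Indeed, put $x=1+t$ in (\ref{rec}) and compare the coefficients of $t^{n-k}$. Since $h_P$ is symmetric and all $g_F$ have nonnegative coefficients, the left side of (\ref{cf}) is at least the left side of (\ref{faces}). The last assertion of the theorem follows from $h_0\le\dots\le h_k$, which holds as $2k\le n$, and from $\sum_{j=0}^k\binom{n-j}{k-j}=\binom{n+1}{k}$.

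Let $E$ be a real vector space of dimension $k$, and let $F\subset E$ be a $(k-1)$--polytope whose affine hull misses $0$. Put
$$\widehat F:=\conv(F\cup\{0\}),\qquad D_F:=\{y\in E^*:|y|\le1\text{ on }F\},$$
$$\mu(F):=2^{-k}\,k!\,\vol(\widehat F)\vol(D_F),$$
where the volumes are taken with respect to dual bases. The following lemma is essentially Winter's bound for $\vol(F)\vol((F-F)^\circ)$ by the number of flags of $F$ (see [Wi]). We prove it in the form that we need.

\begin{lemma}\label{winter}
We have $\mu(F)\le g_F(1)$.
\end{lemma}

\begin{proof}
For $k=1$ both sides equal $1$. Let $k\ge2$ and $D:=D_F$. For $u\in E^*$ let $w(u)$ be $|u|$ times the volume of the orthogonal projection of $D$ along $u$. By Cauchy's projection formula, $w$ is a norm.

Let $e\in E^*$ be the form that equals $1$ on $F$. The function $\osc y:=\max_Fy-\min_Fy$ is a norm on $E^*/\RR e$, and $\{t:y+te\in D\}$ has length $\max(2-\osc y,0)$. The volume formula for a cone gives $\vol D=2w(e)/k$. By the Hahn--Banach theorem there is a point $q\in E$ with $e(q)=1$ and
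$$|u(q)|\le\frac{w(u)}{w(e)}=\frac{2\,w(u)}{k\vol D}\qquad\text{for all }u\in E^*.$$

The point $q$ lies in the affine hull of $F$. So $\widehat F$ is covered by the pyramids $\conv(\widehat{F'}\cup\{q\})$, where $F'$ runs through the facets of $F$. Given $F'$, choose volume--preserving coordinates on $E$ such that the last coordinate $u$ vanishes on $F'$. The pyramid has volume $|u(q)|\vol(\widehat{F'})/k$. Moreover $w(u)\le\vol(D_{F'})$, because restriction of linear forms maps $D$ into $D_{F'}$. Therefore
$$\vol(\widehat F)\vol(D)\le\frac2{k^2}\sum_{F'}\vol(\widehat{F'})\vol(D_{F'}).$$
By induction and (\ref{rec}) we get
$$\mu(F)\le\frac1k\sum_{F'}\mu(F')\le\frac1k\sum_{F'}g_{F'}(1)=\frac{h_F(1)}k.$$
The polynomial $h_F$ has $k$ coefficients, and the largest of them is $g_F(1)$.
\end{proof}

\begin{lemma}\label{mass}
Let $Q\subset\CC^k$ be a $2k$--dimensional polytope with $e^{i\theta}Q=Q$, where $0<\theta<\pi$. Then its faces satisfy
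$$\sum_{\dim F=k-1}\mu(F)\ \ge\ \Bigl(\pi\cot\frac\theta2\Bigr)^k.$$
\end{lemma}

\begin{proof}
The origin is the barycenter of $Q$. Write $\langle v,z\rangle:=\sum v_jz_j$, and let
$$K:=\{z\in\CC^k:\re\langle v,z\rangle\le1\text{ for all }v\in Q\}$$
be the polar polytope. For a nonempty proper face $F$ of $Q$, the dual face $F^\circ$ of $K$ has dimension $2k-1-\dim F$. On $F\times F^\circ$ we have $\re\langle v,z\rangle=1$ and, by the symmetry, $\re(e^{\pm i\theta}\langle v,z\rangle)\le1$. Hence
\begin{equation}\label{small}
|\im\langle v,z\rangle|\le\tan\frac\theta2\qquad\text{on }F\times F^\circ.
\end{equation}

On $Y:=\{(v,z):\re\langle v,z\rangle>0\}$ consider the Cauchy--Fantappi\`e form
$$\omega:=\alpha\wedge(d\alpha)^{k-1}=\frac{\beta\wedge(d\beta)^{k-1}}{\langle v,z\rangle^k},
\qquad\beta:=\sum v_j\,dz_j,\quad\alpha:=\frac{\beta}{\langle v,z\rangle}.$$
It is closed, because $(d\alpha)^k$ is pulled back from a holomorphic $2k$--form on the quadric $\{\langle v,z\rangle=1\}$, which has complex dimension $2k-1$. By Stokes' theorem on the unit ball, the integral of $\omega$ over the sphere $\{(\bar z,z):|z|=1\}$ is $(2\pi i)^k$.

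We deform this sphere into the union of the cells $F\times F^\circ$. Let $\Sigma$ be the set of points at distance $1$ from $K$. Radial projection from $\Sigma$ to the unit sphere is bi--Lipschitz. For $\xi\in\Sigma$ let $z$ be the nearest point of $K$, and put $u:=\xi-z$ and $v:=\bar u/\re\langle\bar u,z\rangle$. Since $u$ is an outer normal of $K$ at $z$, we have $v\in Q$ and $\re\langle v,z\rangle=1$. So $\xi\mapsto(v,z)$ is a Lipschitz map from $\Sigma$ to $\bigcup_FF\times F^\circ$. It is injective, as $\xi=z+\bar v/|v|$. Moving first $z$ linearly to $\xi$, then $v$ linearly to $\bar\xi$, and finally rescaling, we get a Lipschitz homotopy within $Y$ to the sphere above. Consequently
\begin{equation}\label{total}
(2\pi)^k\le\sum_F\int_{F\times F^\circ}|\omega|.
\end{equation}

The form $\omega$ has degree $k-1$ in $dv$ and degree $k$ in $dz$, so only the faces $F$ of dimension $k-1$ contribute. For such a face choose a basis $b_1,\dots,b_k$ of its real linear span, write $v=\sum t_jb_j$, and put $y_j(z):=\im\langle b_j,z\rangle$. On $F\times F^\circ$ we have $\beta=i\sum t_j\,dy_j$, and hence
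$$\beta\wedge(d\beta)^{k-1}=\pm i^k(k-1)!\ \iota(dt_1\wedge\dots\wedge dt_k)\wedge dy_1\wedge\dots\wedge dy_k,$$
where $\iota$ denotes contraction with $\sum t_j\,\partial/\partial t_j$. The integral of $|\iota(dt_1\wedge\dots\wedge dt_k)|$ over $F$ is $k\vol(\widehat F)$. By (\ref{small}), the affine map $y$ sends $F^\circ$ into $\tan(\theta/2)\,D_F$. Since $|\langle v,z\rangle|\ge1$, we obtain
$$\int_{F\times F^\circ}|\omega|\le k!\,\vol(\widehat F)\Bigl(\tan\frac\theta2\Bigr)^k\vol(D_F)=\Bigl(2\tan\frac\theta2\Bigr)^k\mu(F).$$
Together with (\ref{total}) this proves the lemma.
\end{proof}

We can now prove (\ref{faces}). Let $A$ be the given symmetry. By hypothesis there is a real linear surjection $\rho\colon\RR^n\to\CC^k$ with $\rho A=e^{i\theta}\rho$. So Lemma~\ref{mass} applies to $Q:=\rho(P)$.

Let $F$ be a $(k-1)$--face of $Q$ and $v\in F$. Choose a vertex of the fiber $P\cap\rho^{-1}(v)$. The face of $P$ containing this vertex in its relative interior is mapped injectively into $F$. Up to a null set, $F$ is therefore covered by the images of those $(k-1)$--faces $F'$ of $P$ that are mapped injectively into $F$. For each of them $D_F\subset D_{\rho(F')}$, and Lemma~\ref{winter} gives
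$$\mu(F)\le\sum_{F'}\mu(\rho(F'))\le\sum_{F'}g_{F'}(1).$$
No face $F'$ occurs for two different faces $F$. Summing over $F$ and using Lemma~\ref{mass}, we obtain (\ref{faces}).\qed

\begin{thebibliography}{BBFK}
\small
\bibitem[AC1]{AC1} A.~A'Campo--Neuen, \emph{On generalized $h$--vectors of rational polytopes with a symmetry of prime order}, Discrete Comput. Geom. \textbf{22} (1999), 259--268.

\bibitem[AC2]{AC2} A.~A'Campo--Neuen, \emph{Lower bounds for the generalized $h$--vectors of centrally symmetric polytopes}, arXiv:math/0301303.

\bibitem[Ad]{Ad} R.~M.~Adin, \emph{On face numbers of rational simplicial polytopes with symmetry}, Adv. Math. \textbf{115} (1995), 269--285.

\bibitem[BBFK]{BBFK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler and L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, T\^ohoku Math. J. \textbf{54} (2002), 1--41.

\bibitem[BL]{BL} P.~Bressler and V.~A.~Lunts, \emph{Intersection cohomology on nonrational polytopes}, Compositio Math. \textbf{135} (2003), 245--278.

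\bibitem[BM]{BM} T.~Braden and R.~MacPherson, \emph{Intersection homology of toric varieties and a conjecture of Kalai}, Comment. Math. Helv. \textbf{74} (1999), 442--455.

\bibitem[Br]{Br} T.~Braden, \emph{Remarks on the combinatorial intersection cohomology of fans}, Pure Appl. Math. Q. \textbf{2} (2006), 1149--1186.

\bibitem[Ga]{Ga} D.~Gale, \emph{Neighborly and cyclic polytopes}, Proc. Sympos. Pure Math. \textbf{7} (1963), 225--232.

\bibitem[Jo]{Jo} H.~A.~Jorge, \emph{Combinatorics of polytopes with a group of linear symmetries of prime power order}, Discrete Comput. Geom. \textbf{30} (2003), 529--542.

\bibitem[Ka]{Ka} K.~Karu, \emph{Hard Lefschetz theorem for nonrational polytopes}, Invent. Math. \textbf{157} (2004), 419--447.

\bibitem[LW]{LW} G.~Lim and S.~Weinberger, \emph{Bounds on Cheeger--Gromov invariants and simplicial complexity of triangulated manifolds}, arXiv:2301.08870.

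\bibitem[St1]{St1} R.~Stanley, \emph{On the number of faces of centrally--symmetric simplicial polytopes}, Graphs Combin. \textbf{3} (1987), 55--66.

\bibitem[St2]{St2} R.~Stanley, \emph{Generalized $h$--vectors, intersection cohomology of toric varieties, and related results}, in: Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. \textbf{11} (1987), 187--213.

\bibitem[Wi]{Wi} M.~Winter, \emph{A relation between Mahler volume and flag number for convex polytopes}, arXiv:2610.09990.
\end{thebibliography}

\end{document}
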